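\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Images and Fibers of Counterexamples\\ to the Poisson Conjecture}
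\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(n\geq2\), and regard the Poisson endomorphisms of
\[
  \Pcal_n=\C[x_1,\dots,x_n,p_1,\dots,p_n]
\]
as polynomial symplectic maps of \(\Aff^{2n}\).  Long found such a map of
\(\Aff^4\) with a three-point fiber.  We prove that the complement of every
closed subset of dimension less than \(n\) is exactly the image of a
noninjective polynomial symplectic map, and that finitely many fibers can be
prescribed at the same time.  The dimension bound is optimal in every rank: if
\(\alpha_1,\dots,\alpha_n\) are linearly independent over \(\Q\), then the
Lagrangian torus
\[
  x_1p_1=\alpha_1,\quad\dots,\quad x_np_n=\alpha_n
\]
meets the image of every polynomial symplectic map.  A very general complete
intersection of nonlinear hypersurfaces can be omitted if and only if its
dimension is less than \(n\).  We also show that every geometric degree
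\(d\geq3\) occurs, with any finitely many disjoint sets of at most \(d\) points
as exact fibers.  The construction uses an \'etale symplectic map from the
cotangent bundle of an affine quadric to \(\Aff^4\).  The obstruction comes
from limits of Lagrangian affine subspaces moving to infinity.
\end{abstract}

\section{Introduction and conventions}\label{sec:introduction}

The canonical Poisson algebra of \emph{rank \(n\)} is the coordinate ring
\(\Pcal_n\) of \(\Aff^{2n}=T^*\Aff^n\), with \(\{p_i,x_j\}=\delta_{ij}\) and
\(\{x_i,x_j\}=\{p_i,p_j\}=0\).  Put
\[
  \lambda=\sum_{i=1}^n p_i\,dx_i,
  \qquad
  \omega=-d\lambda=\sum_{i=1}^n dx_i\wedge dp_i.
\]
Poisson endomorphisms of \(\Pcal_n\) correspond to polynomial maps
\(F:\Aff^{2n}\to\Aff^{2n}\) with \(F^*\omega=\omega\) \cite{AvdE}.  We call
these \emph{symplectic endomorphisms}.  They have Jacobian determinant one, so
they are \'etale and have open image.  The \emph{geometric degree} of \(F\) is
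the cardinality of a general fiber.  We say that \(F\) \emph{omits} a set if
its image is disjoint from that set.  Varieties are complex, and ``closed''
means Zariski closed.

The Poisson Conjecture \(\PC(n)\) predicted that all symplectic endomorphisms
are invertible.  Starting from Alp\"oge's three-variable counterexample to the
Jacobian Conjecture, Long \cite{Long} disproved \(\PC(n)\) for \(n\geq2\).  His
main theorem gives a symplectic endomorphism of \(\Aff^4\) together with a
fiber of exactly three points.  Gallagher extended Alp\"oge's example to
\'etale self-maps of \(\Aff^3\) of every geometric degree \(d\geq3\), and
Speyer interpreted these maps as sweeps of the tangent lines of a plane curve.
Gao \cite{Gao} gives an account of both works and computes the fibers and
omitted sets of several examples.  Kuptsov and Khapilov \cite{KK} construct
families of nonsurjective endomorphisms of the second Weyl algebra, and
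describe earlier ones due to Kiselev, Petkov, and Maeda.  Passing to classical
limits gives further counterexamples to \(\PC(2)\).

These works provide particular maps and families.  Here we ask which images,
degrees, and fibers a symplectic endomorphism can have.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(n\geq2\) and \(r\geq0\).  Let \(y_1,\dots,y_r\in\Aff^{2n}\) be distinct
points, and let \(A_1,\dots,A_r\subset\Aff^{2n}\) be pairwise disjoint finite
sets, possibly empty.
\begin{enumerate}
\item[\textup{(a)}] For every \(d\geq3\) such that \(d\geq\#A_i\) for all
\(i\), there is a symplectic endomorphism \(F\) of geometric degree \(d\) with
\(F^{-1}(y_i)=A_i\) for all \(i\).
\item[\textup{(b)}] Let \(Z\subset\Aff^{2n}\) be any closed subset with
\(\dim Z<n\).  Suppose that \(y_i\notin Z\) and \(A_i\neq\varnothing\) for all
\(i\).  There is a noninjective symplectic endomorphism \(F\) with
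\[
  F(\Aff^{2n})=\Aff^{2n}\setminus Z,
  \qquad
  F^{-1}(y_i)=A_i\quad(1\leq i\leq r).
\]
\item[\textup{(c)}] The dimension bound in \textup{(b)} is optimal.  If
\(\alpha_1,\dots,\alpha_n\in\C\) are linearly independent over \(\Q\), then no
symplectic endomorphism omits the \(n\)-dimensional torus
\[
  Z_\alpha=\{x_1p_1=\alpha_1,\ \dots,\ x_np_n=\alpha_n\}.
\]
\end{enumerate}
\end{theorem}

The conditions in (a) are necessary for a noninvertible map.  Indeed, no fiber
of an \'etale self-map is larger than the general fiber.  Also, field
extensions of degree at most two are Galois, and an \'etale self-map of affine
space with Galois function field extension is invertible \cite{Campbell}.

In rank two, (b) says that the complement of any curve in \(\Aff^4\), however
singular or reducible, is the image of a symplectic endomorphism.  By (c), the
same statement for surfaces is false.  This failure is typical.

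\begin{corollary}[Generic complete intersections]\label{cor:generic}
Let \(n\geq2\), and let \(g_1,\dots,g_k\in\Pcal_n\) have degrees
\(d_1,\dots,d_k\geq2\).  Suppose that the coefficients of the monomials of
degree at most \(d_i\) in \(g_i\), taken together for all \(i\), are
algebraically independent over \(\Q\).  Then some symplectic endomorphism omits
\(\{g_1=\dots=g_k=0\}\) if and only if \(k>n\).
\end{corollary}

Section~\ref{sec:sweep} proves (a) by a symplectic version of the
Gallagher--Speyer construction, modeled on Long's example.
Sections~\ref{sec:quadric}--\ref{sec:exact} prove (b), and
Section~\ref{sec:obstruction} proves (c) and Corollary~\ref{cor:generic}.  Some
special sets of dimension at least \(n\) can be omitted
(Proposition~\ref{prop:model}).  We give a necessary condition on such sets
(Theorem~\ref{thm:obstruction}), but do not classify them.  We do not settle
\(\PC(1)\), which is the plane Jacobian Conjecture.

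\section{Cotangent bundles and symplectic automorphisms}\label{sec:preliminaries}

Let \(M\) be a smooth variety.  We write \(\lambda\) also for the tautological
form on \(T^*M\), and give \(T^*M\) the symplectic form \(-d\lambda\).  We use
three standard constructions.  A closed one-form \(\theta\) on \(M\) defines a
fiberwise translation \(\tr_\theta\) with
\(\tr_\theta^*\lambda=\lambda+\theta\).  An \'etale map \(M'\to M\) has a
symplectic \emph{cotangent lift}
\[
  T^*M'=M'\times_M T^*M\longrightarrow T^*M.
\]
A vector field \(\xi\) on \(M\) defines a fiberwise linear function
\(\hat\xi\) on \(T^*M\), with \(\{\hat\xi,f\}=\xi(f)\) for \(f\in\Ocal(M)\).

The following results are due to Arzhantsev, Flenner, Kaliman, Kutzschebauch,
and Zaidenberg \cite[Corollary~1.11, Theorems~1.15 and~0.1]{AFKKZ}.

\begin{lemma}[Transitivity and general position]\label{lem:AFKKZ}
Let \(O\) be a smooth irreducible variety, and let \(\Gcal\) be a group of
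automorphisms of \(O\) generated by algebraic \(\Ga\)-actions.
\begin{enumerate}
\item[\textup{(i)}] If the velocity vectors of these actions span every tangent
space, then \(\Gcal\) is transitive.
\item[\textup{(ii)}] If \(\Gcal\) is transitive and \(Y_1,Y_2\subset O\) are
locally closed, then some \(\sigma\in\Gcal\) satisfies
\[
  \dim(Y_1\cap\sigma Y_2)\leq\dim Y_1+\dim Y_2-\dim O.
\]
A negative right side means that the intersection is empty.
\item[\textup{(iii)}] Suppose that \(O\) is affine, \(\dim O\geq2\), and the
hypothesis of \textup{(i)} holds.  Then the group generated by all
\(\Ga\)-actions on \(O\) is \(k\)-transitive for every \(k\).
\end{enumerate}
\end{lemma}

The linear symplectic group is transitive on \(\PP^{2n-1}\).  By Kleiman's
transversality theorem, if \(\Sigma\subset\PP^{2n-1}\) is closed and
\(\dim\Sigma\leq n-1\), then
\begin{equation}\label{eq:general-L}
  \PP(L)\cap\Sigma=\varnothing
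  \quad\text{for a general Lagrangian subspace }L\subset\C^{2n}.
\end{equation}
The next lemma is a symplectic form of the shear argument of Gromov and
Winkelmann \cite{Winkelmann}.  For the case \(Z=\varnothing\), see Janeczko and
Jelonek \cite{JJ}.

\begin{lemma}[Moving points]\label{lem:moving}
Let \(Z\subset\Aff^{2n}\) be closed with \(\dim Z<n\).  Let \(\Gcal_Z\) be the
group generated by the symplectic \(\Ga\)-actions that fix \(Z\) pointwise.
Then \(\Gcal_Z\) is \(k\)-transitive on \(\Aff^{2n}\setminus Z\) for every
\(k\).
\end{lemma}

\begin{proof}
Let \(a_1,\dots,a_k\notin Z\) be distinct.  Let \(\Sigma\) be the closure of
the set of directions of the vectors \(a_i-a_j\) for \(i\neq j\) and \(b-a_i\)
for \(b\in Z\).  It has dimension at most \(n-1\) and contains the points at
infinity of \(Z\).  Choose \(L\) as in \eqref{eq:general-L}, and let
\(\pi:\Aff^{2n}\to\Aff^{2n}/L\) be the projection.  Then \(\pi(Z)\) is closed,
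and the points \(\pi(a_i)\) are distinct and lie outside \(\pi(Z)\).

Choose linear symplectic coordinates in which \(\pi(x,p)=x\).  If \(\varphi\)
belongs to the square of the ideal of \(\pi(Z)\), then the \(\Ga\)-action
\(s\mapsto\tr_{s\,d\varphi}\) fixes \(Z\) pointwise.  The values of
\(d\varphi\) at the points \(\pi(a_i)\) can be prescribed, so every vector of
\(L^k\) is a velocity vector at \((a_1,\dots,a_k)\).  Two general Lagrangian
subspaces are complementary.  Hence Lemma~\ref{lem:AFKKZ}(i) applies to the
variety of \(k\)-tuples of distinct points outside \(Z\).
\end{proof}

\section{A symplectic tangent sweep and its fibers}\label{sec:sweep}

As in \cite{Long}, the target \(\Aff^4\) has coordinates \((R,T,D,S)\) and
symplectic form \(dR\wedge dD+dT\wedge dS\), so that \(\{D,R\}=\{S,T\}=1\).
Let \(U\) be the cotangent bundle of \(\operatorname{Spec}\C[x^{\pm1},R]\).
Define fiber coordinates \(t,E\) by writing its tautological form as
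\begin{equation}\label{eq:lambda-U}
  \lambda_U=-\frac{t}{x^3}\,dx+E\,dR=t\gamma\,d\gamma+E\,dR,
  \qquad \gamma=\frac1x.
\end{equation}
For \(h\in\C[t,R]\), put \(K=\int_0^t h_Rh_{tt}\,dt\).  Define
\(\Phi_h:U\to\Aff^4\) by keeping the coordinate \(R\) and setting
\begin{equation}\label{eq:sweep}
  S=\gamma-h_t,
  \qquad
  T=-h-tS,
  \qquad
  D=E+\gamma h_R-K.
\end{equation}

\begin{lemma}\label{lem:sweep}
The map \(\Phi_h\) is symplectic, and \(\Phi_h^*\lambda-\lambda_U\) is exact.
Its fiber over \((R,T,D,S)\) is in bijection with the set of simple roots \(t\)
of
\begin{equation}\label{eq:root-polynomial}
  h(t,R)+St+T.
\end{equation}
\end{lemma}

\begin{proof}
We have \(dT=-t\,dS-\gamma\,dt-h_R\,dR\).  Therefore
\begin{align*}
  dT\wedge dS
  &=-(\gamma\,dt+h_R\,dR)\wedge(d\gamma-h_{tt}\,dt-h_{tR}\,dR)\\
  &=\gamma\,d\gamma\wedge dt-dR\wedge d(\gamma h_R-K).
\end{align*}
Adding \(dR\wedge dD\) gives
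\(\gamma\,d\gamma\wedge dt+dR\wedge dE=-d\lambda_U\).  The closed form
\(\Phi_h^*\lambda-\lambda_U\) is polynomial in \(\gamma,R,t,E\), so it is
exact.  Finally, \eqref{eq:sweep} says that \(t\) is a root of
\eqref{eq:root-polynomial}, that the derivative at this root is
\(\gamma\neq0\), and that \(E\) is determined by the other variables.
\end{proof}

For \(d\geq3\), put
\[
  h_d=\frac{R^{d-2}t^d-t^2}{d-2}.
\]
Call \(h\) \emph{\(d\)-admissible} if \(H(w,R)=R^2h(w/R,R)\) is a polynomial
and
\[
  H(w,0)=\frac{w^d-w^2}{d-2}.
\]
For example, \(h_d\) is \(d\)-admissible.  Let \(\kappa=1\); if \(d=4\), we
also allow \(\kappa=-1\).  In either case,
\begin{equation}\label{eq:root-data}
  H(\kappa,0)=0,\qquad H_w(\kappa,0)=\kappa,\qquad H_{ww}(\kappa,0)=d+1.
\end{equation}
Introduce coordinates \((x,q,p,z)\) on \(U\) by
\[
  R=x(\kappa+xq),
  \qquad
  \lambda_U=p\,dx+z\,dq.
\]
They identify \(U\) with the open subset \(\{x\neq0\}\) of
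\(\Aff^4=T^*\Aff^2_{x,q}\).

The translation in the next proposition plays the role of Long's Hamiltonian
correction.  A related cancellation of poles for differential operators is
studied in \cite{KK}.

\begin{proposition}[Polynomial extension]\label{prop:extension}
Let \(h\) be \(d\)-admissible.  There is \(\varphi\in\C[x^{\pm1},q]\) such that
\(\Phi_h\circ\tr_{d\varphi}\) extends to a symplectic endomorphism \(F_h\) of
\(\Aff^4\).  The map \(F_h\) sends \(\{x=0\}\) isomorphically onto \(\{R=0\}\).
\end{proposition}

\begin{proof}
We first invert \(\Phi_h\) formally along \(\{R=0\}\).  Let
\(\widehat A=\C[T,D,S][[R]]\), with the Poisson bracket of the target.  By
\eqref{eq:root-data} and Hensel's lemma, the equation
\[
  H(w,R)+RSw+R^2T=0
\]
has a solution \(w\in\C[T,S][[R]]\) of the form \(w=\kappa-R(S+c_1)+O(R^2)\),
with \(c_1\in\C\).  Hence, for some \(c\in\C\),
\[
  u:=RS+H_w(w,R)=\kappa+R(c-d\cdot S)+O(R^2).
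\]
The element \(t=w/R\) is a root of \eqref{eq:root-polynomial}, and the
derivative there is \(u/R\).  Solving \eqref{eq:sweep} for \(\gamma\) and \(E\)
gives a homomorphism \(\iota:\Ocal(U)\to\widehat A[R^{-1}]\) such that
\(\iota\circ\Phi_h^*\) is the inclusion of \(\C[R,T,D,S]\).

The homomorphism \(\iota\) is Poisson.  Indeed, the biderivations
\(\iota\{f,g\}\) and \(\{\iota f,\iota g\}\) agree on the four components of
\(\Phi_h\), whose differentials form a basis of the one-forms on \(U\).

Put
\[
  X=\iota(x)=\frac Ru=\kappa R+O(R^2),
  \qquad
  Y=\iota(q)=\frac{u(u-\kappa)}R=\kappa(c-d\cdot S)+O(R).
\]
Then \(\widehat A=\C[Y,T,D][[X]]\) and \(\{X,Y\}=0\).  In the original
coordinates, \(\{D,f\}=f_R\) and \(\{T,f\}=-f_S\).  It follows that
\[
  \mathsf M=
  \begin{pmatrix}\{D,X\}&\{D,Y\}\\ \{T,X\}&\{T,Y\}\end{pmatrix}
  \equiv
  \begin{pmatrix}\kappa&*\\0&\kappa d\end{pmatrix}
  \pmod X.
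\]
Thus \(\mathsf M\) is invertible over \(\widehat A\).  Expand \(\iota(p)\) and
\(\iota(z)\) in \(\C[Y,T,D]((X))\).  They satisfy the canonical bracket
relations with \(X\) and \(Y\), so the chain rule gives
\begin{equation}\label{eq:formal-jacobian}
  \frac{\partial(\iota(p),\iota(z))}{\partial(D,T)}=\mathsf M^{-1}.
\end{equation}
The right side has no pole in \(X\).  Hence the polar parts of \(\iota(p)\) and
\(\iota(z)\) are independent of \(D\) and \(T\):
\[
  \iota(p)=a(X,Y)+\tilde p,
  \qquad
  \iota(z)=b(X,Y)+\tilde z,
\]
where \(a,b\in X^{-1}\C[X^{-1},Y]\) and \(\tilde p,\tilde z\in\widehat A\).
Modulo \(X\), the matrix \eqref{eq:formal-jacobian} is triangular with nonzero
constant diagonal entries.  Therefore the residues of \(Y,\tilde p,\tilde z\)
form a polynomial coordinate system of \(\widehat A/(X)=\C[T,D,S]\).

Next,
\[
  0=\{\iota(p),\iota(z)\}=\{\tilde p,\tilde z\}+b_X-a_Y.
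\]
Taking polar parts gives \(b_X=a_Y\).  Thus \(\theta=a(x,q)\,dx+b(x,q)\,dq\) is
closed.  For \(f\in\C[R,T,D,S]\), let
\(\tilde f=(\Phi_h\circ\tr_\theta)^*f\in\C[x^{\pm1},q,p,z]\).  By construction,
\[
  \tilde f(X,Y,\tilde p,\tilde z)=f\in\widehat A.
\]
Since \(Y,\tilde p,\tilde z\) are algebraically independent modulo \(X\), no
negative power of \(x\) occurs in \(\tilde f\).  Hence
\(\Phi_h\circ\tr_\theta\) extends to a symplectic endomorphism \(F_h\).
Reducing the same identity modulo \(X\) shows that \(F_h\) restricts to an
isomorphism \(\{x=0\}\to\{R=0\}\).

Finally, \(F_h^*\lambda-\lambda_U\) is a closed polynomial form on \(\Aff^4\),
so it is exact.  By Lemma~\ref{lem:sweep}, it differs from \(\theta\) by an
exact form on \(U\).  Restricting to the zero section gives
\(\theta=d\varphi\) with \(\varphi\in\C[x^{\pm1},q]\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
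Write the target as \(\Aff^4\times\Aff^{2n-4}\).  After an affine symplectic
change of coordinates, the values \(R_i=R(y_i)\) are distinct and nonzero.
Choose a squarefree polynomial \(P_i(t)\) of degree \(\#A_i\), taking \(P_i=1\)
if \(A_i\) is empty.  By interpolation there is \(e\in\C[t,R]\) with
\(\deg_te\leq d\) such that \(h=h_d+R^de\) satisfies
\[
  h(t,R_i)+S(y_i)t+T(y_i)=P_i(t)
  \qquad(1\leq i\leq r).
\]
This \(h\) is \(d\)-admissible and has degree exactly \(d\) in \(t\).  By
Lemma~\ref{lem:sweep} and Proposition~\ref{prop:extension}, the map
\(F_h\times\id\) has geometric degree \(d\), and its fiber over \(y_i\) has
exactly \(\#A_i\) points.  By Lemma~\ref{lem:moving}, one symplectic
automorphism carries each \(A_i\) onto the corresponding fiber.  Precompose
with this automorphism.
\end{proof}

We will also need a map all of whose fibers are large.

\begin{lemma}[Large fibers]\label{lem:large-fibers}
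For \(n\geq2\), there is a symplectic endomorphism \(G\) of \(\Aff^{2n}\) every
fiber of which has at least \(n+1\) points.
\end{lemma}

\begin{proof}
Fix \(d\geq\max(5,n+1)\), and put \(G_0=F_{h_d}\times\id\).  We claim that
\(G_0\) is surjective.  Its image contains \(\{R=0\}\) by
Proposition~\ref{prop:extension}.  For \(R\neq0\), the substitution \(w=Rt\)
turns \eqref{eq:root-polynomial} into a nonzero multiple of a polynomial
\(P=w^d-w^2+c_1w+c_0\).  A root of \(P\) of multiplicity \(m\geq2\) is a root
of multiplicity at least \(m-1\geq m/2\) of the quadratic
\[
  wP'-d\cdot P=(d-2)w^2-(d-1)c_1w-d\,c_0.
\]
The multiple roots of \(P\) therefore have total multiplicity at most four.
Thus \(P\) has a simple root, which proves the claim.

For a surjective symplectic endomorphism \(G\), let \(B(G)\) be the set of
points with at most \(n\) preimages.  It is closed because \(G\) is \'etale.
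If \(y\in B(G)\), choose \(a\in G^{-1}(y)\) and a translation \(\sigma\) such
that \(\sigma\circ G_0\) has \(d\) points over \(a\).  Then
\(G\circ\sigma\circ G_0\) is surjective, and
\[
  B(G\circ\sigma\circ G_0)\subset B(G)\setminus\{y\}.
\]
Starting from \(G_0\), this process reaches \(B(G)=\varnothing\) by the
descending chain condition.
\end{proof}

\section{The cotangent bundle of a quadric}\label{sec:quadric}

Consider the Danielewski surface
\[
  Q=\{xv=u^2-1\}\subset\Aff^3_{x,u,v}.
\]
It is covered by two affine planes
\(Q_\pm=\operatorname{Spec}\C[x,q_\pm]\), given by
\[
  u=\pm1+xq_\pm,
  \qquad
  v=q_\pm(\pm2+xq_\pm).
\]
Their intersection is \(\{x\neq0\}\).  Interchanging \(x\) and \(v\) in the
chart \(Q_-\) shows that the line
\[
  C=\{u=1,\ v=0\}
\]
has complement \(Q\setminus C\cong\Aff^2\).  The vector field
\(\partial=x\partial_u+2u\partial_v\) on \(Q\) is locally nilpotent.  Put
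\(z=\hat\partial\in\Ocal(T^*Q)\).

\begin{proposition}[Two \'etale maps]\label{prop:quadric}
There are \(e_1,e_2\in\C[u^{\pm1}]\) with the following property.  For every
\(N\geq1\), there are a symplectic map and an \'etale map
\[
  \Psi=(R,T,D,S):T^*Q\longrightarrow\Aff^4,
  \qquad
  \Psi'=(R,T,S):Q\times\Aff^1_\beta\longrightarrow\Aff^3,
\]
both with \(R=xu\), whose restrictions to \(\{xu=1\}\) satisfy
\begin{align}
  S&=u,& D&=u^N+u^2z+e_1(u) &&\text{for }\Psi,\label{eq:Psi}\\
  S&=u,& T&=u^N+\beta+e_2(u) &&\text{for }\Psi'.\label{eq:Psi-prime}
\end{align}
\end{proposition}

\begin{proof}
Setting \(R=xu\) identifies \(U\) with \(T^*(Q_+\cap Q_-)\).  The polynomial
\(h=(1-R)^2h_4\) is \(4\)-admissible.  Proposition~\ref{prop:extension}, with
\(\kappa=\pm1\), gives \(\varphi_\pm\in\Ocal(Q_+\cap Q_-)\) such that
\(\Phi_h\circ\tr_{d\varphi_\pm}\) extends to \(T^*Q_\pm\).  Since \(Q\) is
affine, \(H^1(Q,\Ocal)=0\).  Hence
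\[
  \varphi_+-\varphi_-=f_+-f_-,
  \qquad f_\pm\in\Ocal(Q_\pm).
\]
Put \(\varphi=\varphi_+-f_+=\varphi_--f_-\).  Then \(\Phi_h\circ\tr_{d\varphi}\)
extends to both charts, and defines a symplectic map \(\Psi_0:T^*Q\to\Aff^4\).

Use \((x,R)\) as base coordinates on \(U\).  Since \(\partial x=0\) and
\(\partial R=x^2\), we have \(z=x^2E\).  The translation \(\tr_{d\varphi}\)
replaces \((t,E)\) by \((t-x^3\varphi_x,E+\varphi_R)\).  The functions
\(h,h_t,h_R,K\) all vanish at \(R=1\).  On that hypersurface, \(\Psi_0\) is
therefore given by
\begin{equation}\label{eq:Psi0}
  S=u,
  \qquad
  T=-\frac tx+x^2\varphi_x(x,1),
  \qquad
  D=u^2z+\varphi_R(x,1),
\end{equation}
where \(x=u^{-1}\).  Precomposing with the translation by the global exact form
\(d\bigl((R-1)u^N\bigr)\) gives \(\Psi\).

Because \(\Psi_0\) is \'etale, \(dR\) vanishes nowhere on \(Q\).  The form
\(\nu=dx\wedge dq_\pm=x^{-2}dx\wedge dR\) is a volume form on \(Q\).  For a
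covector \(\xi\), define \(\beta(\xi)\) by \(\xi\wedge dR=\beta(\xi)\nu\).  This
gives a surjective map of vector bundles \(T^*Q\to Q\times\Aff^1_\beta\), and
\(\beta=-t/x\) on \(U\) by \eqref{eq:lambda-U}.

The components \(R,T,S\) of \(\Psi_0\) are rational functions of \(x,R,\beta\).
They are regular on \(T^*Q\), so they descend to regular functions on
\(Q\times\Aff^1\).  The resulting map to \(\Aff^3\) is \'etale, because
\((R,T,S)\) is a submersion on \(T^*Q\).  Precomposing with
\(\beta\mapsto\beta+u^N\) gives \(\Psi'\), by \eqref{eq:Psi0}.
\end{proof}

We now move the preimage of a suitable set over the line \(C\), and then delete
everything above \(C\).

\begin{proposition}[Model omitted sets]\label{prop:model}
Let \(g\) be a polynomial that is monic of positive degree in \(x_1\).
\begin{enumerate}
\item[\textup{(i)}] If \(n\geq2\) and \(g\in\C[x_1,\dots,x_n]\), then some
symplectic endomorphism of \(\Aff^{2n}\) omits \(\{p_1=g=0\}\).
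\item[\textup{(ii)}] If \(k\geq3\) and \(g\in\C[x_1,\dots,x_{k-1}]\), then some
\'etale self-map of \(\Aff^k\) omits \(\{x_k=g=0\}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Write \(g=g(x_1,x_2,y)\), where \(y\) denotes the remaining variables of \(g\).
In case (i), use the symplectic identification
\[
  (x_1,x_2,p_1,p_2)=(D,S,1-R,-T),
\]
and put \(V=T^*Q\times\Aff^{2n-4}\), \(\psi=\Psi\times\id\), and \(\zeta=z\).
In case (ii), use \((x_1,x_2,x_k)=(T,S,1-R)\), and put
\(V=Q\times\Aff^1\times\Aff^{k-3}\), \(\psi=\Psi'\times\id\), and
\(\zeta=\beta\).

Let \(W\subset V\) be the preimage under \(\psi\) of the set to be omitted.  By
\eqref{eq:Psi} and \eqref{eq:Psi-prime}, it is given by
\[
  xu=1,
  \qquad
  g(u^N+\rho,u,y)=0,
\]
where \(\rho\in\C[u^{\pm1},\zeta]\) is independent of \(N\).  Let
\(\delta=\deg_{x_1}g\), and take \(N\) large.  Then \(g(u^N+\rho,u,y)\) is a
Laurent polynomial in \(u\) over \(\C[\zeta,y]\) with highest term
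\(u^{N\delta}\).  Multiplication by \(x^{N\delta-1}\) shows that
\[
  u=f_0(x,\zeta,y)\quad\text{on }W
\]
for a polynomial \(f_0\).  Put \(f=f_0(1-f_0)\).

There is an automorphism \(\sigma\) of \(V\), symplectic in case (i), such that
\begin{equation}\label{eq:sigma}
  \sigma^*x=x,
  \qquad
  \sigma^*u=u+xf(x,\zeta,y).
\end{equation}
In case (ii), take \(\sigma^*=\exp(f\partial)\), noting that \(\partial f=0\).
In case (i), choose a polynomial \(\chi(x,z,y)\) with \(\chi_z=f\).  The
functions \(x,z\) and the entries of \(y\) Poisson commute, and each has a
locally nilpotent Hamiltonian derivation.  The derivation \(\{\chi,\cdot\}\) is
a combination of these commuting derivations with coefficients in their common
kernel, so it is locally nilpotent.  It kills \(x\) and \(f\), and sends \(u\)
to \(xf\).  Its exponential satisfies \eqref{eq:sigma}.

On \(W\) we have \(x\neq0\) and
\[
  \sigma^*u=u+xu(1-u)=1.
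\]
The equation of \(Q\) then gives \(\sigma^*v=0\) on \(W\).  Thus \(\sigma(W)\)
lies over \(C\).  Let \(V_0\subset V\) be the part lying over
\(Q\setminus C\cong\Aff^2\).  It is the standard symplectic \(\Aff^{2n}\) in
case (i), and is \(\Aff^k\) in case (ii).  The restriction of
\(\psi\circ\sigma^{-1}\) to \(V_0\) is the required map.
\end{proof}

\section{Reduction to the model sets}\label{sec:reduction}

For \(k\geq2\), put \(M_k=Q\times\Aff^{k-2}\).  The quadric \(Q\) is an adjoint
orbit of \(\mathrm{SL}_2\), and \(\mathfrak{sl}_2\) is spanned by nilpotent
elements.  Hence locally nilpotent vector fields span every tangent space of
\(M_k\), and Lemma~\ref{lem:AFKKZ}(iii) applies to \(M_k\).

\begin{lemma}[Generic graphs]\label{lem:graph}
Let \(V\) be \(M_k\times\Aff^1\) or \(T^*M_k\), with projection
\(\pi:V\to M_k\).  Let \(W\subset V\) be closed with \(\dim W\leq k-1\).  There
are an automorphism \(\sigma\) of \(V\), symplectic in the second case, and a
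closed set \(B\subset M_k\) with \(\dim B\leq k-2\), such that
\[
  \pi:\sigma(W)\setminus\pi^{-1}(B)\longrightarrow M_k\setminus B
\]
is a closed embedding.
\end{lemma}

\begin{proof}
Let \(\Gcal\) be generated by all \(\Ga\)-actions on \(V\) in the first case,
and by the symplectic ones in the second.  We claim that \(\Gcal\) is
\(2\)-transitive.  For \(V=M_{k+1}\), this is Lemma~\ref{lem:AFKKZ}(iii).

For \(V=T^*M_k\), cotangent lifts and the translations \(\tr_{d\varphi}\) act
transitively on pairs of covectors with distinct base points.  Given two
distinct covectors at the same point, choose a locally nilpotent vector field
\(\xi\) such that \(\hat\xi\) separates them.  The Hamiltonian flow of
\(\hat\xi^2/2\) is a \(\Ga\)-action.  Its time-one map moves the two base points
along a nontrivial orbit of \(\xi\) for different times, and so separates them.
This proves the claim.

In the variety of pairs of distinct points of \(V\), the pairs with equal
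projection have codimension \(k\).  The pairs lying in \(W\) have dimension at
most \(2k-2\).  By Lemma~\ref{lem:AFKKZ}(ii), for some \(\sigma\in\Gcal\) the
map \(\sigma(W)\to M_k\) is injective over the complement of a closed set of
dimension at most \(k-2\).  In characteristic zero, an injective morphism of
reduced varieties is an isomorphism over a dense open subset of the closure of
its image.  That closure has dimension at most \(k-1\) here, so enlarging the
closed set gives \(B\).
\end{proof}

The next lemma removes the exceptional set \(B\) by a change of base.

\begin{lemma}\label{lem:base}
Let \(k\geq2\), and let \(B\subset M_k\) be closed with \(\dim B\leq k-2\).
There is an \'etale map \(\Aff^k\to M_k\setminus B\).
\end{lemma}

\begin{proof}
If \(k=2\), then \(B\) is finite.  By Lemma~\ref{lem:AFKKZ}(iii), an
automorphism of \(Q\) moves it into \(C\), and \(Q\setminus C\cong\Aff^2\).

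Let \(k\geq3\), and apply Lemma~\ref{lem:graph} to
\(B\subset M_{k-1}\times\Aff^1\).  After an automorphism, \(B\) projects by a
closed embedding over \(M_{k-1}\setminus B'\), where \(\dim B'\leq k-3\).  By
induction there is an \'etale map \(f:\Aff^{k-1}\to M_{k-1}\setminus B'\).  The
set \((f\times\id)^{-1}(B)\subset\Aff^k\) is then the graph of a regular
function on a proper closed subset of \(\Aff^{k-1}\).  Extend that function to
a polynomial and subtract it from \(x_k\).  This puts the graph inside
\(\{x_k=g=0\}\) for a nonconstant \(g\in\C[x_1,\dots,x_{k-1}]\).  After a linear
change of \(x_1,\dots,x_{k-1}\), we may take \(g\) monic in \(x_1\).
Precompose with the map of Proposition~\ref{prop:model}(ii).
\end{proof}

\begin{theorem}[Omission]\label{thm:omission}
Let \(n\geq2\).  Every closed set \(Z\subset\Aff^{2n}\) with \(\dim Z<n\) is
omitted by a symplectic endomorphism.
\end{theorem}

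\begin{proof}
Let \(W\) be the preimage of \(Z\) under the symplectic map
\(\Psi\times\id:T^*M_n\to\Aff^{2n}\).  Then \(\dim W<n\).  Choose \(\sigma\) and
\(B\) by Lemma~\ref{lem:graph}, and an \'etale map
\(f:\Aff^n\to M_n\setminus B\) by Lemma~\ref{lem:base}.  Let
\(\tilde f:T^*\Aff^n\to T^*M_n\) be its cotangent lift.

Let \(Z'\) be the preimage of \(Z\) under the symplectic endomorphism
\((\Psi\times\id)\circ\sigma^{-1}\circ\tilde f\).  Closed embeddings are stable
under base change, so \(Z'\) projects isomorphically onto a proper closed
subset of \(\Aff^n\).  After a linear change of coordinates on \(\Aff^n\), we
therefore have
\[
  Z'\subset\{g(x)=0,\ p_1=a(x)\}
\]
for polynomials \(g,a\), with \(g\) monic of positive degree in \(x_1\).  Choose
a polynomial \(\varphi\) with \(\varphi_{x_1}=a\).  Then
\(\tr_{d\varphi}^{-1}(Z')\subset\{p_1=g=0\}\).  Precompose with
\(\tr_{d\varphi}\) and then with the map of Proposition~\ref{prop:model}(i).
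\end{proof}

\section{The exact image}\label{sec:exact}

The map of Theorem~\ref{thm:omission} may omit more than \(Z\).  We recover the
other points by using a map with large fibers.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Take \(G\) from Lemma~\ref{lem:large-fibers}, and put
\[
  Z_1=G^{-1}(Z),
  \qquad
  Z_2=G^{-1}\bigl(Z\cup\{y_1,\dots,y_r\}\bigr).
\]
Both sets have dimension less than \(n\).  Let \(F_0\) be a symplectic
endomorphism omitting \(Z_1\).  After composing \(F_0\) with an element of
\(\Gcal_{Z_1}\), we may assume that \(G(F_0(a_i))=y_i\) for some points \(a_i\).

By part (a), there is a symplectic endomorphism \(F_1\) with fiber \(A_i\) over
\(a_i\), and with empty fibers over the other points of the finite set
\((G\circ F_0)^{-1}\{y_1,\dots,y_r\}\).  Put \(F_2=F_0\circ F_1\).  For every
\(\sigma\in\Gcal_{Z_2}\), the map
\[
  F=G\circ\sigma\circ F_2
\]
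omits \(Z\) and has fiber \(A_i\) over \(y_i\), because \(\sigma\) fixes \(Z_2\)
pointwise.  Its geometric degree is at least \(n+1\), so it is not injective.

It remains to choose \(\sigma\).  The complement \(\Omega\) of the image of
\(F_2\) is closed.  It has codimension at least two, since the equation of an
omitted hypersurface would pull back to a nonconstant unit.  Let \(O\) be the
variety of \((n+1)\)-tuples of distinct points outside \(Z_2\).  By
Lemma~\ref{lem:moving}, \(\Gcal_{Z_2}\) is transitive on \(O\).

Let \(Y_1\subset O\) consist of the tuples contained in one fiber of \(G\), and
let \(Y_2=O\cap\Omega^{n+1}\).  Then
\[
  \dim Y_1\leq2n,
  \qquad
  \dim Y_2\leq\dim O-2(n+1).
\]
Lemma~\ref{lem:AFKKZ}(ii) gives \(\sigma\in\Gcal_{Z_2}\) with
\(Y_1\cap\sigma Y_2=\varnothing\).  If \(y\notin Z\cup\{y_1,\dots,y_r\}\), then
\(G^{-1}(y)\) contains \(n+1\) distinct points outside \(Z_2\).  They cannot all
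belong to \(\sigma(\Omega)\).  One of them therefore lies in the image of
\(\sigma\circ F_2\), and \(y\) lies in the image of \(F\).
\end{proof}

\section{The Lagrangian obstruction}\label{sec:obstruction}

Jelonek \cite{Jelonek} showed that the set over which a generically finite
polynomial self-map fails to be proper is covered by polynomial curves.  Such
curves arise as limits of images of lines.  We use a similar limit argument,
with Lagrangian affine subspaces in place of lines.  A form is said to vanish
on a subvariety if its pullback to the smooth locus is zero.

\begin{proposition}[Finiteness along Lagrangian directions]\label{prop:finite}
Let \(F\) be a symplectic endomorphism of \(\Aff^{2n}\).  For a general
Lagrangian subspace \(L\), with projection \(\pi:\Aff^{2n}\to\Aff^{2n}/L\), the
map \((\pi,F)\) is proper.
\end{proposition}

\begin{proof}
Choose a smooth projective variety \(X\) with a birational morphism
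\(X\to\PP^{2n}\) that is an isomorphism over \(\Aff^{2n}\), such that \(F\)
extends to a morphism \(\bar F:X\to\PP^{2n}\).  Let \(\Ecal\) be a component of
the divisor \(X\setminus\Aff^{2n}\) that meets \(\bar F^{-1}(\Aff^{2n})\).  Let
\(\Sigma_\Ecal\subset\PP^{2n-1}\) be its image in the hyperplane at infinity of
the source.  We claim that
\begin{equation}\label{eq:center}
  \dim\Sigma_\Ecal\leq n-1.
\end{equation}

Choose a linear form \(\ell\) that does not vanish identically on
\(\Sigma_\Ecal\).  Put \(\bar x_i=x_i/\ell\) and \(\bar p_i=p_i/\ell\).  Then
\(\omega=d\lambda_0\), where
\[
  \lambda_0=\frac12\sum_i(x_i\,dp_i-p_i\,dx_i)=\ell^2\vartheta,
  \qquad
  \vartheta=\frac12\sum_i(\bar x_i\,d\bar p_i-\bar p_i\,d\bar x_i).
\]
Near a general point of \(\Ecal\), the form \(\vartheta\) is regular and
\(\ell\) has a pole along \(\Ecal\).  Choose a local analytic equation
\(\varepsilon\) of \(\Ecal\) with \(\ell^2=\varepsilon^{-m}\), where \(m>0\).
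Then
\[
  \omega=\varepsilon^{-m}d\vartheta
        -m\varepsilon^{-m-1}d\varepsilon\wedge\vartheta.
\]
But \(\omega=F^*\omega\) is regular there.  Hence
\(d\varepsilon\wedge\vartheta\) is divisible by \(\varepsilon\), which means
that \(\vartheta\) vanishes on \(\Ecal\).  By generic smoothness, it vanishes
on \(\Sigma_\Ecal\cap\{\ell\neq0\}\).  Thus \(\lambda_0\) and \(\omega\) vanish
on the affine cone over \(\Sigma_\Ecal\).  This cone is isotropic, so it has
dimension at most \(n\), which proves \eqref{eq:center}.

By \eqref{eq:general-L}, a general \(\PP(L)\) misses all of the finitely many
sets \(\Sigma_\Ecal\).  Suppose that a sequence tends to infinity in
\(\Aff^{2n}\) while its images under \(\pi\) and \(F\) stay bounded.  A
subsequence converges in \(X\) to a point of one of the divisors \(\Ecal\).
Its limiting direction lies in both \(\Sigma_\Ecal\) and \(\PP(L)\), which is a
contradiction.
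\end{proof}

On \(\Aff^{2n}\times\Aff^1_s\), consider the contact form
\[
  \eta=ds-\lambda.
\]
Call a subvariety \emph{horizontal} if \(\eta\) vanishes on it.

\begin{lemma}[Horizontal limits]\label{lem:limit}
Let \(\Delta\) be a smooth irreducible curve with a point \(o\).  Let
\(\Lambda\subset\Delta\times\Aff^{2n}\times\Aff^1\) be an irreducible closed
subvariety that dominates \(\Delta\) and has horizontal general fibers.  Then
every irreducible closed subvariety \(\Gamma\) of the fiber over \(o\) is
horizontal.
\end{lemma}

\begin{proof}
Let \(\tau\) be a local parameter at \(o\).  The hypothesis says that
\(\eta\wedge d\tau\) vanishes on \(\Lambda\).  Blow up \(\Gamma\) and resolve
singularities.  Some component \(\Ecal\) of the fiber over \(o\) then dominates
\(\Gamma\).  Near a general point of \(\Ecal\), write \(\tau=\varepsilon^m\) for
a local analytic equation \(\varepsilon\) of \(\Ecal\).  The pullback of
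\(\eta\) satisfies \(\eta\wedge d\varepsilon=0\), so it vanishes on \(\Ecal\).
By generic smoothness, \(\eta\) vanishes on \(\Gamma\).
\end{proof}

\begin{theorem}[Obstruction]\label{thm:obstruction}
Let \(Z\subset\Aff^{2n}\) be an irreducible closed subvariety of dimension
\(m\geq n\) that is omitted by a symplectic endomorphism.  For every
\(b\in Z\), the point \((b,0)\) lies on an irreducible closed horizontal
subvariety of \(Z\times\Aff^1\) of dimension at least \(m-n+1\).
\end{theorem}

\begin{proof}
Let \(F\) omit \(Z\), and choose \(L\) by Proposition~\ref{prop:finite}.  Since
\(F\) is dominant, the closure of its graph in \(\PP^{2n}\times\Aff^{2n}\)
contains a point over \(b\).  Take a curve through that point which meets the
graph, and normalize it.  After shrinking, we obtain a smooth curve \(\Delta\),
a point \(o\in\Delta\), and a morphism
\(a:\Delta^*=\Delta\setminus\{o\}\to\Aff^{2n}\) such that \(F(a(\tau))\to b\) as
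\(\tau\to o\).

The form \(F^*\lambda\) is closed on each Lagrangian affine space
\(a(\tau)+L\).  Its primitive vanishing at \(a(\tau)\) is
\[
  s(\tau,l)=\int_0^1(F^*\lambda)_{a(\tau)+tl}(l)\,dt,
\]
which is a regular function on \(\Delta^*\times L\).  By
Proposition~\ref{prop:finite}, the map
\[
  \Delta^*\times L\longrightarrow\Delta^*\times\Aff^{2n}\times\Aff^1,
  \qquad
  (\tau,l)\longmapsto\bigl(\tau,F(a(\tau)+l),s(\tau,l)\bigr),
\]
is proper, and hence finite.  Its image is closed and irreducible of dimension
\(n+1\), and its fibers over \(\Delta^*\) are horizontal.  Let \(\Lambda\) be
the closure of this image in \(\Delta\times\Aff^{2n}\times\Aff^1\).  Taking
\(l=0\) shows that \((o,b,0)\in\Lambda\).

Let \(\Gamma\) be a component of \(\Lambda\cap(\Delta\times Z\times\Aff^1)\)
through this point.  The ambient variety is smooth of dimension \(2n+2\), so
\[
  \dim\Gamma\geq(n+1)+(m+2)-(2n+2)=m-n+1.
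\]
Taking the closure added no points over \(\Delta^*\), and \(F\) omits \(Z\).
Hence \(\Gamma\) lies over \(o\).  It is horizontal by Lemma~\ref{lem:limit}.
\end{proof}

\begin{lemma}\label{lem:torus}
If \(\alpha_1,\dots,\alpha_n\) are linearly independent over \(\Q\), then
\(Z_\alpha\times\Aff^1\) contains no horizontal subvariety of positive
dimension.
\end{lemma}

\begin{proof}
Such a subvariety would contain an irreducible horizontal curve.  On the smooth
projective model of that curve,
\[
  ds=\lambda=\sum_i\alpha_i\frac{dx_i}{x_i}.
\]
Taking the residue at any point \(P\) gives
\(\sum_i\alpha_i\operatorname{ord}_P(x_i)=0\), so all these orders vanish.  Thus
every \(x_i\) is constant.  The functions \(p_i=\alpha_i/x_i\) and \(s\) are
then constant too, which is impossible on a curve.
\end{proof}

Theorem~\ref{thm:main}(c) follows from Theorem~\ref{thm:obstruction} and
Lemma~\ref{lem:torus}.

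\begin{remark}
The obstruction depends on the symplectic form, and not only on the Jacobian
determinant.  For \(n\geq2\), apply Lemma~\ref{lem:base} to the preimage of
\(Z_\alpha\) under \(\Psi'\times\id:M_{2n}\to\Aff^{2n}\).  This gives an \'etale
self-map of \(\Aff^{2n}\) that does omit \(Z_\alpha\).
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
If \(k>n\), the zero set is empty or has dimension \(2n-k<n\), and
Theorem~\ref{thm:omission} applies.

Suppose that \(k\leq n\) and that the zero set is omitted.  After adjoining
further generic equations, we may assume \(k=n\).  Every component of the zero
set has dimension at least \(n\).  By Theorem~\ref{thm:obstruction}, the tuple
\(g=(g_1,\dots,g_n)\) has the following property: every point \((b,0)\) with
\(g(b)=0\) lies on an irreducible horizontal subvariety of
\(\{g=0\}\times\Aff^1\) of positive dimension.  This property is algebraic, and
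is preserved by isomorphisms of the ground field.

Choose algebraic numbers \(\alpha_1,\dots,\alpha_n\) that are linearly
independent over \(\Q\).  For an indeterminate \(\tau\), put
\[
  g_i^\tau=x_ip_i-\alpha_i+\tau g_i.
\]
Since \(d_i\geq2\), these polynomials have the same degrees as the \(g_i\).
Their coefficients are algebraically independent over \(\Q\), as one sees by
setting \(\tau=1\).  Let \(\mathbb K\) be an algebraic closure of \(\C(\tau)\).
The fields \(\C\) and \(\mathbb K\) are algebraically closed of the same
infinite transcendence degree over \(\Q\).  Hence some isomorphism
\(\C\to\mathbb K\) carries \(g\) to \(g^\tau\), and \(g^\tau\) has the stated
property over \(\mathbb K\).

Fix \(b\in Z_\alpha\).  The family \(\{g^\tau=0\}\) is smooth over the
\(\tau\)-line at \((0,b)\).  So there are a smooth curve \(\Delta\) dominating
that line, a point \(o\in\Delta\) over \(0\), and a section \(\tilde b\) of the
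family over \(\Delta\) with \(\tilde b(o)=b\).  Regard \(\tilde b\) as a
\(\mathbb K\)-point, and take a horizontal subvariety through
\((\tilde b,0)\) as above.  After replacing \(\Delta\) by a finite cover, this
subvariety is defined over \(\C(\Delta)\).

Let \(\Lambda\) be its closure in \(\Delta\times\Aff^{2n}\times\Aff^1\).  The
fiber of \(\Lambda\) over \(o\) contains \((b,0)\), so it is nonempty and has
positive dimension.  It lies in \(Z_\alpha\times\Aff^1\), and its components
are horizontal by Lemma~\ref{lem:limit}.  This contradicts
Lemma~\ref{lem:torus}.
\end{proof}

\section*{AI provenance and verification}

This manuscript was produced by an AI system.  The proofs use no computer
algebra, and they have not been checked in a proof assistant.

\end{document}
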